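\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]

\newcommand{\psd}{\mathop{\rm PD}\nolimits}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the multivariate Schoenberg theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Musin extended Schoenberg's description of positive definite functions on the sphere to functions that also depend on the inner products with several fixed points. We derive his theorem, with uniform convergence, from one lemma: if the Gegenbauer series of a positive definite function is cut at any place, then both pieces are positive definite. The proof uses neither Schoenberg's theorem nor the addition theorem.
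\end{abstract}

\section{Introduction}

A real symmetric function $C$ on $X\times X$ is called a positive definite (p.d.) kernel on the set $X$ if the matrix $\bigl(C(x_i,x_j)\bigr)$ is positive semidefinite for all $x_1,\ldots,x_r\in X$. By a theorem of Schoenberg \cite{Scho}, a continuous kernel $f(\ip pq)$ is p.d. on the unit sphere $\Sp^{n-1}$ exactly when $f$ is the sum of a series of Gegenbauer polynomials $G_k^{(n)}$ with nonnegative coefficients.

Now fix orthonormal vectors $E_m=\{e_1,\ldots,e_m\}$ in $\R^n$, where $0\le m\le n-2$, and write $p^{(m)}=(\ip p{e_1},\ldots,\ip p{e_m})$. The class $\psd(\Sp^{n-1},E_m)$ consists of the continuous functions $F(t,u,v)$ for which $F(\ip pq,p^{(m)},q^{(m)})$ is a p.d. kernel on $\Sp^{n-1}$. Musin \cite[Theorems 3.1--3.3]{Mus} described it by means of multivariate Gegenbauer polynomials $G_k^{(n,m)}$:

\smallskip
\noindent{\em A continuous function $F$ belongs to $\psd(\Sp^{n-1},E_m)$ if and only if
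$$
F(t,u,v)=\sum_{k=0}^\infty f_k(u,v)\,G_k^{(n,m)}(t,u,v) \eqno(1.1)
$$
with p.d. kernels $f_k$. For a polynomial $F$ the sum is finite, and the $f_k$ are polynomials with positive semidefinite coefficient matrices.}
\smallskip

The polynomial case with $m=1$ is due to Bachoc and Vallentin \cite{BV,BV2}. The general case is the basis of the $k$-point bounds for spherical codes in \cite{LMOV}.

Musin's proof uses Schoenberg's theorem (or the addition theorem) and an orthogonality relation in $2m+1$ variables. The simplest proof known to us is that of Kuryatnikova and Vera \cite{KV}. They pass to the product of a ball and a smaller sphere, obtain the expansion from Schoenberg's theorem by polarization, and check the positivity of the coefficients by integration. Thus the positivity of $G_k^{(n)}$ and the convergence of the series are both taken from Schoenberg's theorem. Similar results for product spaces are in \cite{BP,GM}. In \cite{BP} the convergence comes from spherical harmonics, the Funk--Hecke formula and Abel summability.

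In this paper we keep the passage to the product and replace the rest by Lemma 3.1, which says that truncation of a Gegenbauer series splits a p.d. function into two p.d. functions. Applied to a power of the inner product, the lemma gives the positivity of the Gegenbauer polynomials. Applied twice to $F$, it gives the positivity of $f_k$. Finally, the positivity of the two pieces gives an explicit bound for the remainder. The only properties of Gegenbauer polynomials that we need are orthogonality and parity, and no theorem on completeness or summability is used. Schoenberg's theorem is obtained as the case $m=0$. The classical sources of the individual steps are listed in Remark 3.2.

One point of the statement needs a correction. In \cite[Definition 2.3]{Mus} the kernels $f_k$ are required to be limits of positive semidefinite polynomials and to be continuous on the closed unit ball. We prove that they are such limits and that they are continuous on the open ball. Continuity on the closed ball is false in general (Remark 4.1).

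Section 2 fixes the notation and contains the one computation that we need. Section 3 proves the theorem. Section 4 compares our coefficients with the definition in \cite{Mus}.

\section{Gegenbauer polynomials and projections}

\noindent{\bf 2.1. Positive definite kernels.} We use three elementary facts.

\begin{itemize}
\item[(P1)] Every kernel $\alpha(x)\alpha(y)$ is p.d. Sums, products (Schur's theorem) and pointwise limits of p.d. kernels are p.d.
\item[(P2)] If $C$ is p.d., then $2|C(x,y)|\le C(x,x)+C(y,y)$.
\item[(P3)] If $C$ is a continuous p.d. kernel on a compact metric space, then $\iint C\,d\nu\,d\nu\ge0$ for every finite signed Borel measure $\nu$.
\end{itemize}
For (P3), cut the space into finitely many small Borel sets $X_i$ and pick $x_i\in X_i$. By uniform continuity the integral is a limit of the nonnegative sums $\sum_{i,j} C(x_i,x_j)\,\nu(X_i)\,\nu(X_j)$.

\medskip

\noindent{\bf 2.2. Definitions.} Throughout, $d=n-m\ge2$, $S=\Sp^{d-1}$, and $\sigma$ is the uniform probability measure on $S$. Let $\mu$ be the distribution of the first coordinate under $\sigma$, so that $d\mu$ is proportional to $(1-s^2)^{(d-3)/2}ds$ on $[-1,1]$. The Gegenbauer polynomials $G_k=G_k^{(d)}$ are the orthogonal polynomials for $\mu$, with $\deg G_k=k$ and $G_k(1)=1$. Since $\mu$ is even, $G_k$ has the parity of $k$.

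Let $B$ and $B^\circ$ be the closed and the open unit ball of $\R^m$ (both are $\{0\}$ if $m=0$), and put $h(u)=\sqrt{1-|u|^2}$.

\begin{defn}[\cite{Mus}] The multivariate Gegenbauer polynomials are
$$
G_k^{(n,m)}(t,u,v):=h(u)^k\,h(v)^k\,G_k\!\left(\frac{t-\ip uv}{h(u)\,h(v)}\right).
$$
\end{defn}

By parity this is a polynomial in $t,u,v$. Its degree in $t$ is $k$, and the coefficient of $t^k$ is a nonzero constant.

\begin{defn}[\cite{Mus}] A polynomial $g(u,v)$ is positive semidefinite if $g(u,v)=z(u)\,H\,z(v)^T$, where $z(u)$ is the row of all monomials in $u$ up to some degree and $H$ is a positive semidefinite matrix.
\end{defn}

Such polynomials, and hence their pointwise limits, are p.d. kernels.

\medskip

\noindent{\bf 2.3. A change of variables.} The following coordinates are those of \cite{Mus,KV}. Complete $E_m$ to an orthonormal basis. The map $(x,u)\mapsto(u,h(u)x)$ takes $S\times B$ onto $\Sp^{n-1}$, and the images of $(x,u)$ and $(y,v)$ have inner product $\ip uv+h(u)h(v)\ip xy$. Hence the domain of our functions $F$ is
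$$
D_m=\bigl\{(\ip uv+h(u)h(v)s,\,u,\,v):\ -1\le s\le1,\ u,v\in B\bigr\}.
$$
For a function $F$ on $D_m$ put $\widetilde F(s,u,v):=F(\ip uv+h(u)h(v)s,\,u,\,v)$.

\begin{defn} Denote by $\cP$ the set of continuous functions $K(s,u,v)$ on $[-1,1]\times B\times B$ such that $K(\ip xy,u,v)$, as a function of $(x,u)$ and $(y,v)$, is a p.d. kernel on $S\times B$.
\end{defn}

Since the map above is onto, for continuous $F$ we have
$$
F\in\psd(\Sp^{n-1},E_m)\iff \widetilde F\in\cP. \eqno(2.1)
$$
Definition 2.1 becomes
$$
\widetilde G_k^{(n,m)}(s,u,v)=h(u)^k\,h(v)^k\,G_k(s), \eqno(2.2)
$$
where $0^0=1$, and (P2) becomes
$$
2|K(s,u,v)|\le K(1,u,u)+K(1,v,v),\qquad K\in\cP. \eqno(2.3)
$$

\medskip

\noindent{\bf 2.4. Orthogonality.} Let $T_N$ be the orthogonal projection of $L^2(\mu)$ onto the polynomials in $s$ of degree at most $N$. Let $P_N$ be the orthogonal projection of $L^2(\sigma)$ onto the space $V_N$ of restrictions to $S$ of polynomials in $x_1,\ldots,x_d$ of degree at most $N$. For $N=-1$ both projections are zero. If $\phi$ is a function on $[-1,1]$ and $y\in S$, we write $\phi_y(x)=\phi(\ip xy)$.

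\begin{lemma} If $\phi$ is continuous, then $P_N\phi_y=(T_N\phi)_y$ for every $y\in S$.
\end{lemma}

\begin{proof} Put $\rho=\phi-T_N\phi$. As $(T_N\phi)_y\in V_N$, it suffices to show that $\rho_y$ is orthogonal to $V_N$. Choose orthonormal coordinates with $y=(1,0,\ldots,0)$ and write $x=(s,\sqrt{1-s^2}\,w)$. Under $\sigma$ the variables $s$ and $w$ are independent, $s$ has distribution $\mu$, and $w$ is uniform on $\Sp^{d-2}$. A monomial in $x$ of degree at most $N$ equals $s^a(1-s^2)^{b/2}M(w)$, where $M$ is a monomial of degree $b$ and $a+b\le N$. Its inner product with $\rho_y$ is
$$
\int_{-1}^1\rho(s)\,s^a(1-s^2)^{b/2}\,d\mu(s)\ \cdot\int_{\Sp^{d-2}}M(w)\,dw .
$$
If $b$ is odd, the second factor vanishes. If $b$ is even, the first factor vanishes, because $s^a(1-s^2)^{b/2}$ is then a polynomial of degree at most $N$.
\end{proof}

\section{The multivariate Schoenberg theorem}

\noindent{\bf 3.1. The splitting lemma.} We let $T_N$ act on a continuous function $K(s,u,v)$ in the variable $s$:
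$$
T_NK=\sum_{k=0}^N a_k(u,v)\,G_k(s),\qquad
a_k(u,v)=\frac{\int K(s,u,v)\,G_k(s)\,d\mu(s)}{\int G_k^2\,d\mu}. \eqno(3.1)
$$
The functions $a_k$ are continuous, and they are symmetric in $u,v$ if $K$ is.

The idea of the next proof is that a projection may as well be applied twice, once in each argument of the kernel.

\begin{lemma} If $K\in\cP$, then $T_NK\in\cP$ and $K-T_NK\in\cP$.
\end{lemma}

\begin{proof} Let $(T,P)$ be either $(T_N,P_N)$ or $(I-T_N,I-P_N)$. For each $x\in S$ there is a finite signed measure $\nu_x$ with $(Pg)(x)=\int g\,d\nu_x$ for all continuous $g$. Indeed, if $\{Y_\ell\}$ is any orthonormal basis of $V_N$, take the measure $\sum_\ell Y_\ell(x)Y_\ell\,d\sigma$ in the first case, and the point mass $\delta_x$ minus this measure in the second.

Let $\phi$ be continuous. Using Lemma 2.1 in $x'$, then in $y'$, and finally $T^2=T$, we get
$$
\iint\phi(\ip{x'}{y'})\,d\nu_x(x')\,d\nu_y(y')
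=\int(T\phi)(\ip x{y'})\,d\nu_y(y')=(T\phi)(\ip xy).
$$
Given points $(x_i,u_i)\in S\times B$ and real numbers $c_i$, put $\nu=\sum_i c_i\,\nu_{x_i}\otimes\delta_{u_i}$. The last identity for $\phi=K(\cdot,u_i,u_j)$ and (P3) yield
\[
\sum_{i,j}c_ic_j\,(TK)(\ip{x_i}{x_j},u_i,u_j)
=\iint K(\ip xy,u,v)\,d\nu(x,u)\,d\nu(y,v)\ge0. \qedhere
\]
\end{proof}

\noindent{\bf 3.2. The direct theorem.}

\begin{theorem} For every $k\ge0$ we have $G_k^{(n,m)}\in\psd(\Sp^{n-1},E_m)$. More generally, if the $f_k$ are p.d. kernels on $B$ and the series $(1.1)$ converges pointwise on $D_m$ to a continuous function $F$, then $F\in\psd(\Sp^{n-1},E_m)$.
\end{theorem}

\begin{proof} The kernel $\ip xy^k$ is p.d. by (P1), so $s^k\in\cP$. By Lemma 3.1 the polynomial $s^k-T_{k-1}s^k$ lies in $\cP$. It has degree $k$ and is orthogonal to all polynomials of lower degree, so it equals $c\,G_k$ with $c\ne0$. Its value $c$ at $s=1$ is nonnegative by (2.3). Hence $G_k\in\cP$. Both assertions now follow from (2.1), (2.2) and (P1).
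\end{proof}

\noindent{\bf 3.3. The converse theorem.}

\begin{theorem} Let $F\in\psd(\Sp^{n-1},E_m)$. Then there are p.d. kernels $f_k$ on $B$, continuous on $B^\circ\times B^\circ$, such that $(1.1)$ holds with uniform convergence on $D_m$.
\end{theorem}

\begin{proof} Let $K=\widetilde F\in\cP$ and define $a_k$ by (3.1). Two applications of Lemma 3.1 give
$$
a_k(u,v)\,G_k(s)=(I-T_{k-1})\,T_kK\in\cP .
$$
Restricting this kernel to $\{x\}\times B$, where $s=1$, we see that $a_k$ is p.d. on $B$.

Next we bound $R_N=K-T_NK$. Since $T_NK\in\cP$, inequality (2.3) gives $T_NK(s,u,u)\le T_NK(1,u,u)$, that is,
$$
R_N(1,u,u)-R_N(s,u,u)\le K(1,u,u)-K(s,u,u).
$$
Let $\varepsilon(s)$ be the maximum of the right side over $u\in B$. The function $\varepsilon$ is continuous and $\varepsilon(1)=0$. Integrate the inequality against the probability measure $\mu_N$ proportional to $(1+s)^Nd\mu(s)$. The term $R_N(s,u,u)$ drops out, being orthogonal to $(1+s)^N$. Since $R_N\in\cP$, we may apply (2.3) to it as well, and we obtain
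$$
\max|R_N|\le\max_{u\in B}R_N(1,u,u)\le\int\varepsilon\,d\mu_N. \eqno(3.2)
$$
The right side tends to $0$, because $\mu_N$ concentrates at $s=1$: for $0<\delta<1$,
$$
\mu_N\bigl([-1,1-2\delta]\bigr)\le\frac{(2-2\delta)^N}{(2-\delta)^N\,\mu([1-\delta,1])}\to0 .
$$
Thus $K=\sum_k a_kG_k$ uniformly.

It remains to return to the variable $t$. Put $\eta=1/h$ on $B^\circ$ and $\eta=0$ on $B\setminus B^\circ$, and let
$$
f_k(u,v):=\eta(u)^k\,\eta(v)^k\,a_k(u,v). \eqno(3.3)
$$
This kernel is p.d. by (P1), and it is continuous on $B^\circ\times B^\circ$. If $h(u)h(v)=0$, then $K(s,u,v)$ does not depend on $s$, so $a_k(u,v)=0$ for $k\ge1$. Therefore $a_k(u,v)=h(u)^kh(v)^kf_k(u,v)$ on all of $B\times B$. By (2.2), the expansion of $K$ is (1.1).
\end{proof}

\begin{cor} If $F\in\psd(\Sp^{n-1},E_m)$ is a polynomial of degree $\ell$ in $t$, then $F=\sum_{k=0}^\ell g_k\,G_k^{(n,m)}$ with positive semidefinite polynomials $g_k(u,v)$.
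\end{cor}

\begin{proof} The leading coefficient of $G_k^{(n,m)}$ in $t$ is a nonzero constant, so division in $t$ gives such an expansion with some polynomials $g_k=z(u)H_kz(v)^T$. By (2.2) and (3.1) we have $a_k=h(u)^kh(v)^kg_k$. Hence $g_k$ agrees with the p.d. kernel $f_k$ on $B^\circ\times B^\circ$. Monomials are linearly independent on $B^\circ$, so there are points $u_i\in B^\circ$ such that the rows $z(u_i)$ form an invertible matrix $Z$. The matrix $ZH_kZ^T=\bigl(f_k(u_i,u_j)\bigr)$ is positive semidefinite, and then so is $H_k$.
\end{proof}

\noindent{\bf Remark 3.1.} The bound (3.2) is effective. A beta integral gives $\int(1-s)\,d\mu_N=(d-1)/(N+d-1)$. So if $F$ is Lipschitz in $t$ with constant $A$, the terms of (1.1) with $k\le N$ approximate $F$ on $D_m$ to within $A(d-1)/(N+d-1)$.

\medskip

\noindent{\bf Remark 3.2.} The individual steps have classical sources. Lemma 2.1 is a weak form of the Funk--Hecke formula (see \cite{Mul}). Producing $G_k$ from $\ip xy^k$ by removing the part of lower degree is the usual harmonic projection. For $m=N=0$, the proof of Lemma 3.1 is the device of subtracting a uniform measure from a discrete one, used for instance in \cite{CZ}. A p.d. remainder is bounded by its diagonal in the proof of Mercer's theorem \cite{Mer}, and a series with nonnegative coefficients is controlled by a positive approximate identity in Paley's note \cite{Pal}. Our contribution is the observation that Lemma 3.1 can be proved first, with no knowledge of the positivity of $G_k$, and that it then yields the whole theorem.

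\medskip

\noindent{\bf 3.4. The class $\psd(\Sp^{n-1},Q)$.} Let $Q=\{q_1,\ldots,q_m\}\subset\Sp^{n-1}$ be linearly independent. The class $\psd(\Sp^{n-1},Q)$ is defined as before, with $(\ip p{q_1},\ldots,\ip p{q_m})$ in place of $p^{(m)}$. Take for $E_m$ an orthonormal basis of the span of $Q$, and let $L$ be the invertible linear map that sends $(\ip p{q_1},\ldots,\ip p{q_m})$ to $p^{(m)}$. Theorems 3.1 and 3.2, applied to $F(t,L^{-1}u,L^{-1}v)$, give the general form of Musin's theorem \cite[Corollary 3.2]{Mus}.

\begin{theorem} Let $0\le m\le n-2$. A continuous function $F$ lies in $\psd(\Sp^{n-1},Q)$ if and only if
$$
F(t,u,v)=\sum_{k=0}^\infty f_k(u,v)\,G_k^{(n,m)}(t,Lu,Lv)
$$
with p.d. kernels $f_k$ on the ellipsoid $L^{-1}B$. In that case the $f_k$ can be chosen continuous in the interior, with the series converging uniformly.
\end{theorem}

\section{The coefficients of the expansion}

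In this section $F\in\psd(\Sp^{n-1},E_m)$, and $a_k$, $f_k$, $\eta$ are as in the proof of Theorem 3.2. We first check that the $f_k$ are limits of positive semidefinite polynomials, as \cite[Definition 2.3]{Mus} requires.

\begin{prop} Every continuous p.d. kernel on $B$ is a uniform limit of positive semidefinite polynomials. Each $f_k$ is a pointwise limit on $B\times B$ of positive semidefinite polynomials $g_r$ such that $g_rG_k^{(n,m)}\to f_kG_k^{(n,m)}$ uniformly on $D_m$.
\end{prop}

\begin{proof} Extend a continuous p.d. kernel $f$ from $B$ to the cube $[-1,1]^m$ by substituting $u/\max(1,|u|)$ in each argument. The extension is continuous and p.d. Its Bernstein polynomials in $2m$ variables converge to it uniformly. They have the form $\sum_{\alpha,\beta}f(\alpha,\beta)\,b_\alpha(u)\,b_\beta(v)$, where $\alpha,\beta$ run over a finite grid and the $b_\alpha$ are polynomials, so they are positive semidefinite. This proves the first assertion, and also the second for $f_0=a_0$.

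For $k\ge1$ put $\eta_r=h/(h^2+1/r)$, and choose $g_r$ uniformly within $1/r$ of the continuous p.d. kernel $\eta_r(u)^k\eta_r(v)^ka_k(u,v)$. Since $\eta_r\to\eta$ pointwise on $B$, we have $g_r\to f_k$ pointwise. Further, $0\le h\eta_r\le1$ and $h\eta_r\to1$ uniformly on compact subsets of $B^\circ$, while $a_k$ is continuous and vanishes outside $B^\circ\times B^\circ$. Hence $h(u)^kh(v)^kg_r\to a_k$ uniformly, and (2.2) finishes the proof.
\end{proof}

In particular, $F$ is a uniform limit of finite sums (1.1) whose coefficients are positive semidefinite polynomials. This is the form of the theorem stated in \cite{LMOV}.

\begin{prop} If $F=\sum_k f_k^*\,G_k^{(n,m)}$ pointwise on $D_m$ with p.d. kernels $f_k^*$, then $f_k^*=f_k$ on $B^\circ\times B^\circ$.
\end{prop}

\begin{proof} The kernels $a_k^*=h(u)^kh(v)^kf_k^*$ are p.d., and $\widetilde F=\sum_k a_k^*G_k$. Taking $s=1$ and $u=v$ shows that $\sum_k a_k^*(u,u)<\infty$, so $\sum_k|a_k^*(u,v)|<\infty$ by (P2). Also $|G_k|\le1$ by (2.3). Thus for fixed $u,v$ the series converges uniformly in $s$, and termwise integration in (3.1) gives $a_k^*=a_k$.
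\end{proof}

\noindent{\bf Remark 4.1.} Let $m\ge1$ and
$$
F(t,u,v)=\sqrt{\eta(u)\eta(v)}\;G_1^{(n,m)}(t,u,v)=\sqrt{\eta(u)\eta(v)}\,\bigl(t-\ip uv\bigr).
$$
On $D_m$ we have $|F|\le\sqrt{h(u)h(v)}$, so $F$ is continuous there. By Theorem 3.1 it lies in $\psd(\Sp^{n-1},E_m)$. By Proposition 4.2, every expansion (1.1) of $F$ with p.d. coefficients has $f_1(u,u)=1/h(u)$ on $B^\circ$, which is unbounded. So continuity of the coefficients on the closed ball cannot be required in \cite[Theorem 3.3]{Mus}.

There is no other obstruction. Suppose that every $f_k$ extends continuously from $B^\circ\times B^\circ$ to $B\times B$. The extensions are p.d., they satisfy \cite[Definition 2.3]{Mus} literally by Proposition 4.1, and by (2.2) they give the same terms in (1.1).

\end{document}
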